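\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\renewcommand{\Im}{\operatorname{Im}}

\title{Below the Exponent $1/\alpha$:\\ Relaxation Times of Sector-Stable Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alimohammadi, Anari, Shiragur and Vuong proved that down-up walks on a distribution over $k$-sets have relaxation time $k^{O(1)}$ when its generating polynomial has no zeros in a sector of constant aperture. For aperture $\alpha\pi$ the best known bound is $O(k^{1/\alpha})$, which is tight when $1/\alpha$ is an integer. We show that it is not tight for any other $\alpha$. The walk that exchanges $\lfloor 1/\alpha\rfloor$ elements has relaxation time $O(k^{\gamma})$ for an explicit $\gamma<1/\alpha$. This follows from a second-order local-to-global theorem that assumes only spectral independence.

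For spin systems and every $\alpha>1/2$ we obtain the optimal bounds. Glauber dynamics has relaxation time $O(k)$ and mixes in $O(k\log k)$ steps from every starting point, with constants depending only on $\alpha$. The threshold $1/2$ is sharp. Finally, we show that fractional log-concavity alone does not give the exponent $\lfloor 1/\alpha\rfloor$ for any non-integer $1/\alpha$. Whether sector-stability always gives it remains open.
\end{abstract}

\section{Introduction}

Consider a probability distribution $\mu$ on $\binom{[n]}{k}$, with generating polynomial
\[ g_\mu(z)=\sum_S\mu(S)\prod_{e\in S}z_e. \]
We ask how quickly local random walks converge to $\mu$, given only a region where $g_\mu$ has no zeros.

\begin{definition}[Down-Up Walks]
One step of the $k\leftrightarrow k-d$ walk deletes $d$ uniformly random elements of the current set, leaving a set $T$, and moves to a sample of $\mu$ conditioned on containing $T$. Its \emph{relaxation time} is the inverse of its spectral gap on the support of $\mu$.
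\end{definition}

\begin{definition}[Sector-Stability]
Let $\Gamma_\alpha=\{z\in\C\setminus\{0\}: |\arg z|<\alpha\pi/2\}$. A polynomial is \emph{$\Gamma_\alpha$-stable} if it is nonzero whenever all its variables lie in $\Gamma_\alpha$. We use the same word for $\mu$ when $g_\mu$ has this property.
\end{definition}

The main theorem of Alimohammadi, Anari, Shiragur and Vuong \cite{AASV21} says that for $\Gamma_\alpha$-stable $\mu$, some walk with $d=O_\alpha(1)$ has relaxation time $k^{O_\alpha(1)}$. Two later results brought the exponent down to $1/\alpha$. Call $\mu$ \emph{$\alpha$-fractionally log-concave} if $\log g_\mu(z_1^\alpha,\dots,z_n^\alpha)$ is concave on $\R_{>0}^n$. Anari, Jain, Koehler, Pham and Vuong \cite{AJKPV21} showed that for such $\mu$ the walk with $d=\lceil1/\alpha\rceil$ has modified log-Sobolev constant, and hence spectral gap, $\Omega(k^{-1/\alpha})$. Anari \cite{Ana26} recently proved that $\Gamma_\alpha$-stability implies $\alpha$-fractional log-concavity. It was suggested in \cite[Remark 11]{AJKPV21} that this implication would yield tight bounds for all sector-stable polynomials.

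Our first result lowers the exponent at every aperture where it was not already known to be tight. Throughout the paper $0<\alpha\le 1$,
\[ s=1/\alpha,\qquad r=\lfloor s\rfloor, \]
and $\gamma=\gamma(s)$ is the positive root of
\begin{equation}\label{eq:q}
q(x)=x^2+(2r+1-2s)\,x-r(r+1).
\end{equation}
Since $q(r)=-2r(s-r)$ and $q(s)=(s-r)(r+1-s)$, we have $r<\gamma<s$ unless $s$ is an integer, in which case $\gamma=s$. For example, $\gamma(3/2)=\sqrt2$ and $\gamma(5/2)=\sqrt6$.

\begin{theorem}\label{thm:main}
Let $\mu$ be $\Gamma_\alpha$-stable or, more generally, $\alpha$-fractionally log-concave. For every $d$ with $r\le d\le k$, the $k\leftrightarrow k-d$ walk has relaxation time $O_\alpha((k/d)^{\gamma})$.
\end{theorem}

The restriction $d\ge r$ is necessary. Following \cite{AJKPV21}, consider
\begin{equation}\label{eq:example}
g_\mu\propto\prod_{i=1}^{k/r}\bigl(z_{i,1}\cdots z_{i,r}+z'_{i,1}\cdots z'_{i,r}\bigr),
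\end{equation}
which is $\Gamma_{1/r}$-stable and therefore $\Gamma_\alpha$-stable. The choice made in a factor can change only when all $r$ of its elements are deleted. So the walk is reducible for $d<r$, and has relaxation time at least $\binom kr/\binom dr\ge (k/d)^r$ for $d\ge r$. We expect this example to be the worst one.

\begin{conjecture}\label{conj:floor}
If $\mu$ is $\Gamma_\alpha$-stable, the $k\leftrightarrow k-r$ walk has relaxation time $O_\alpha(k^{r})$.
\end{conjecture}

Our second result proves the conjecture, together with its entropy and mixing-time versions, for spin systems with $r=1$. We call $\mu$ a \emph{spin system} if the ground set is partitioned into classes $Q_1,\dots,Q_k$ and every set in the support has one element in each class. We then write a sample as $x\in\prod_iQ_i$, and the $k\leftrightarrow k-1$ walk is Glauber dynamics. No graphical structure is assumed.

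\begin{theorem}\label{thm:spin}
Let $\alpha>1/2$ and let $\mu$ be a $\Gamma_\alpha$-stable spin system on $k$ sites. There is $C=C(\alpha)$ such that every distribution $\nu$ on the support of $\mu$ satisfies
\begin{equation}\label{eq:AT}
\D(\nu\,\|\,\mu)\le C\sum_{i=1}^k\E_{x\sim\nu}\,\D\bigl(\nu_i(\cdot\mid x_{[k]-i})\,\|\,\mu_i(\cdot\mid x_{[k]-i})\bigr),
\end{equation}
where $\D$ is relative entropy. Glauber dynamics has relaxation time at most $Ck$. From every starting point in the support, it is within total variation distance $\epsilon\le 1/2$ of $\mu$ after $O_\alpha(k\log(k/\epsilon))$ steps.
\end{theorem}

The constants do not depend on the number of spins or on the smallest probability. Both time bounds have the optimal order in $k$, as \eqref{eq:example} with $r=1$ shows. At $\alpha=1/2$ the chain can be reducible, by \eqref{eq:example} with $r=2$. For $1/2<\alpha<1$, the mixing bound in \cite[Corollary 7]{Ana26} uses two-site updates, is of order $k^{1/\alpha}$, and depends on the starting point.

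Our third result shows that neither Theorem~\ref{thm:spin} nor Conjecture~\ref{conj:floor} can be deduced from fractional log-concavity.

\begin{theorem}\label{thm:lower}
For every non-integer $s>1$ there is $c>0$ with the following property. For infinitely many $k$ there is a $(1/s)$-fractionally log-concave spin system on $k$ binary sites whose $k\leftrightarrow k-d$ walk has relaxation time $\Omega_{s,d}(k^{r+c})$ for every fixed $d$.
\end{theorem}

Thus the optimal exponent for fractionally log-concave distributions lies strictly between $\lfloor s\rfloor$ and $s$ at every non-integer $s$.

\begin{remark}
We do not prove Conjecture~\ref{conj:floor} in general, even for $r=1$, and we do not claim that $\gamma$ is optimal in Theorem~\ref{thm:main}. That theorem concerns the spectral gap and does not improve the modified log-Sobolev constant. At integer $s$, which includes the planar matching application of \cite{AASV21}, the exponent was already optimal.
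\end{remark}

\subsection{Application: Nearly Symmetric Determinantal Point Processes}

Non-integer values of $s$ arise when one interpolates between symmetric and nonsymmetric determinantal point processes. For general nonsymmetric kernels, exchanging one element at a time need not be ergodic. It is ergodic when the skew part is smaller than the symmetric part.

\begin{corollary}
Let $L=H+K\in\R^{n\times n}$, with $H$ symmetric positive definite, $K$ skew-symmetric, and $\|H^{-1/2}KH^{-1/2}\|\le\tan\varphi$ for some $0\le\varphi<\pi/4$. Let $\mu(S)\propto\det L_{S,S}$ on $\binom{[n]}k$. Then the $k\leftrightarrow k-1$ walk has relaxation time $O_\varphi(k^{\gamma(s)})$, where $s=\pi/(\pi-2\varphi)<2$.
\end{corollary}

\begin{proof}
Let $Z$ be diagonal with entries $z_e\in\Gamma_{1/s}$. If $ZLv=\lambda v$ with $v\neq0$, then $\lambda=v^*Lv/v^*Z^{-1}v$. The numerator is nonzero with argument in $[-\varphi,\varphi]$, and the denominator lies in $\Gamma_{1/s}$. So $\lambda\in\Gamma_1$. Up to normalization, $g_\mu(z)$ is the $k$-th elementary symmetric polynomial of the eigenvalues of $ZL$, and elementary symmetric polynomials are $\Gamma_1$-stable. Hence $\mu$ is $\Gamma_{1/s}$-stable, and Theorem~\ref{thm:main} applies.
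\end{proof}

\subsection{Techniques and Related Work: Local-to-Global Theorems}

The local-to-global method of Alev and Lau \cite{AL20}, used through spectral independence \cite{ALO20}, tracks the variance that remains as elements of the sample are revealed; see also \cite{CE22}. If each element stays hidden with probability $\theta$ and $V(\theta)$ is the remaining variance, the method amounts to $\theta V'\le sV$. This gives the exponent $s$, already with $d=r$.

We view the residual of the test function as a vector-valued function of the hidden set and expand it in the $\theta$-biased Fourier basis. For small $\theta$, the ratio $\theta V'/V$ is essentially its mean Fourier degree. Degrees are integers, so a non-integer mean forces the degree to have positive variance. We show that this variance is subtracted from what spectral independence allows, which gives an inequality involving $V''$. Reading inequalities between successive derivatives off an orthogonal expansion is a classical device; see Houdr\'e and Kagan \cite{HK95}.

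\subsection{Techniques and Related Work: Sectors Wider Than a Half-Plane}

In a $\Gamma_\alpha$-stable spin system, the ratio of two variables at one site ranges over $\Gamma_{2\alpha}$. When $\alpha>1/2$ this sector is not convex. We use this to extend the zero-free region to discs of constant radius around $0$ and $\infty$. The extension is done one variable at a time using circular regions, in the tradition of Lee--Yang theory \cite{Rue71}. The Schwarz lemma argument of \cite{AASV21} bounds influences on the unconditioned sites. After the extension, it also bounds the total effect of the \emph{conditioned} sites.

Inequality \eqref{eq:AT} is known as approximate tensorization of entropy. It was proved under weak-dependence conditions by Caputo, Menz and Tetali \cite{CMT15}. Chen, Liu and Vigoda \cite{CLV21} derived it from spectral independence for bounded-degree graphical models with bounded marginals. Summing two-site estimates is also the basis of recent spectral gap proofs such as \cite{CL26}. Our influence bound is a constant that need not be small, and we have no degree bound. We therefore sum the two-site estimates inside a differential inequality in $\theta$, where any constant suffices. The dependence on the starting point is removed by a coupon-collector argument, as in \cite{ALOVV21}.

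\section{Preliminaries}

\subsection{Spectral and Entropic Independence}

We say $\mu$ is \emph{$s$-spectrally independent} if, for every $T$ contained in a set of the support and every $\phi:[n]\to\R$,
\begin{equation}\label{eq:SI}
\Var\Bigl(\sum_{e\in S\setminus T}\phi(e)\Bigm|T\subseteq S\Bigr)\le s\,\E\Bigl[\sum_{e\in S\setminus T}\phi(e)^2\Bigm|T\subseteq S\Bigr].
\end{equation}
The Hessian of $\log g_\mu(z^\alpha)$ at the all-ones point is $\alpha^2\Cov(1_S)-\alpha\operatorname{diag}(\E 1_S)$. So $\alpha$-fractional log-concavity is equivalent to \eqref{eq:SI} with $T=\emptyset$ under all external fields, that is, under all reweightings $\mu(S)\prod_{e\in S}\lambda_e$ with $\lambda_e>0$. Letting the fields on $T$ tend to infinity shows that the property passes to the conditional law of $S\setminus T$. In particular it implies $s$-spectral independence. We use two known results.

\begin{theorem}[{\cite[Corollary 2]{Ana26}}]\label{thm:anari}
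If $\mu$ is $\Gamma_\alpha$-stable with $0<\alpha\le1$, then $\mu$ is $\alpha$-fractionally log-concave.
\end{theorem}

\begin{theorem}[\cite{AJKPV21}]\label{thm:EI}
Let $\mu$ be $(1/s)$-fractionally log-concave on $\binom{[n]}k$. For a distribution $\nu$ on $\binom{[n]}k$, let $\bar\nu$ be the law of a uniformly random element of a sample from $\nu$. Then $\D(\bar\nu\|\bar\mu)\le\frac sk\D(\nu\|\mu)$.
\end{theorem}

For a spin system, the conclusion reads $\sum_i\D(\nu_i\|\mu_i)\le s\,\D(\nu\|\mu)$, where $\nu_i,\mu_i$ are the marginals at site $i$.

\subsection{Random Subsets}

We write $\E_\theta$ for expectation over a random $U\subseteq[k]$ that contains each index independently with probability $\theta$. For a function $\Phi$ of $U$, let $\partial_i\Phi(U)=\Phi(U\cup\{i\})-\Phi(U\setminus\{i\})$. Then
\[ \frac{d}{d\theta}\E_\theta\Phi=\sum_i\E_\theta\,\partial_i\Phi,\qquad \frac{d^2}{d\theta^2}\E_\theta\Phi=\sum_{i\ne j}\E_\theta\,\partial_i\partial_j\Phi, \]
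where the last sum is over ordered pairs. Since $\partial_i\Phi$ does not depend on whether $i\in U$, we have $\E_\theta[1_{i\in U}\,\partial_i\Phi]=\theta\,\E_\theta\,\partial_i\Phi$.

\subsection{Complex Analysis}

By Hurwitz's theorem, setting a variable of a stable multiaffine polynomial to $0$, or extracting the coefficient of that variable, gives a stable polynomial or the zero polynomial. We also use the following standard forms of the Schwarz--Pick lemma.

\begin{lemma}\label{lem:schwarz}
Let $F$ be holomorphic on a connected open set $O\subseteq\C$, with $|\Im F|\le\psi\le\pi/2$.
\begin{enumerate}
\item For $t,t'\in O$, the difference $|F(t)-F(t')|$ is bounded in terms of $O,t,t'$ only.
\item If $O=\{|t|<\rho\}$, then $|F'(0)|\le2/\rho$, and $|F(\rho/2)-F(0)|$ is at most an absolute constant.
\item If $O=\{|\Im t|<\omega\}$, then $|F'(t)|\le\psi/\omega$ for real $t$.
\end{enumerate}
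\end{lemma}

\section{A Second-Order Local-to-Global Theorem}\label{sec:second}

By Theorem~\ref{thm:anari}, the following statement implies Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:local-global}
If $\mu$ is $s$-spectrally independent with $s\ge1$, and $r\le d\le k$, then the $k\leftrightarrow k-d$ walk has relaxation time $O_s((k/d)^\gamma)$.
\end{theorem}

Fix a function $f$ that is not constant on the support. Sample $S\sim\mu$ and list its elements in uniformly random order as $X_1,\dots,X_k$. Norms and inner products below are those of $L^2$ for this experiment. For $U\subseteq[k]$ put
\[ G(U)=f(S)-\E[f(S)\mid X_i,\ i\notin U],\qquad E(U)=\|G(U)\|^2,\qquad V(\theta)=\E_\theta E(U). \]
The value $E(U)$ depends only on $m=|U|$, and we also denote it by $E_m$. It is the Dirichlet form of the $k\leftrightarrow k-m$ walk at $f$. It is nondecreasing in $m$, and $E_k=V(1)=\Var f$. Conditional expectations are orthogonal projections, so
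\begin{equation}\label{eq:nested}
\langle G(U),G(W)\rangle=E(W)\qquad\text{for }W\subseteq U.
\end{equation}
In particular $\|\partial_iG\|^2=\partial_iE$.

We begin with the usual first-order estimates \cite{AL20,ALO20}.

\begin{lemma}\label{lem:first}
For every $U$,
\begin{equation}\label{eq:gram}
\Bigl\|\sum_{i\in U}\partial_iG(U)\Bigr\|^2\le s\sum_{i\in U}\|\partial_iG(U)\|^2.
\end{equation}
Moreover $0\le\theta V'\le sV$, and $E_m\le C_s(m/d)^sE_d$ whenever $r\le d\le m\le k$.
\end{lemma}

\begin{proof}
Condition on $(X_i)_{i\notin U}$ and let $T$ be the set of these elements. For $i\in U$ we have $\partial_iG(U)=\phi(X_i)$, where $\phi(e)=\E[f\mid T\cup\{e\}\subseteq S]-\E[f\mid T\subseteq S]$. These variables have conditional mean zero, so averaging \eqref{eq:SI} gives \eqref{eq:gram}.

By \eqref{eq:nested}, $\sum_{i\in U}\|\partial_iG\|^2=\langle G,\sum_{i\in U}\partial_iG\rangle$. Cauchy--Schwarz and \eqref{eq:gram} now give $\sum_{i\in U}\partial_iE(U)\le sE(U)$. Averaging over $U$ gives $\theta V'\le sV$. For $|U|=m\ge r+1>s$, the same inequality reads $E_m\le\frac m{m-s}E_{m-1}$. The last claim follows because $\log\frac m{m-s}\le\frac sm+O_s(m^{-2})$.
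\end{proof}

The new ingredient is the next inequality.

\begin{lemma}\label{lem:second}
For $0<\theta<1$,
\[ \theta^2V''\le 2(s-r-1)\,\theta V'+\bigl(r(r+1)+2rs\theta\bigr)V. \]
\end{lemma}

\begin{proof}
We bound $M=\sum_{i\ne j}\E_\theta\|\partial_i\partial_jG\|^2$ from above and from below.

For the upper bound, fix distinct $i,j\in U$ and let
\[ A=\partial_iG(U),\qquad B=\partial_jG(U),\qquad F=G(U)-G(U\setminus\{i,j\}). \]
Then $\partial_i\partial_jG=A+B-F$. By \eqref{eq:nested},
\[ \langle A,F\rangle=\|A\|^2,\qquad\langle B,F\rangle=\|B\|^2,\qquad \partial_i\partial_jE=\|A\|^2+\|B\|^2-\|F\|^2. \]
Expanding the square gives
\[ \|\partial_i\partial_jG\|^2=2\langle\partial_iG,\partial_jG\rangle-\partial_i\partial_jE. \]
Sum over ordered pairs of distinct elements of $U$ and take expectations. By \eqref{eq:gram}, the inner products sum to at most $(s-1)\sum_{i\in U}\partial_iE$. Therefore
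\begin{equation}\label{eq:upperM}
\theta^2M\le2(s-1)\,\theta V'-\theta^2V''.
\end{equation}

For the lower bound, let $\tau=\theta(1-\theta)$. Expand the vector-valued function $G$ in the orthonormal basis $\prod_{i\in I}(1_{i\in U}-\theta)/\sqrt\tau$, indexed by $I\subseteq[k]$. Let $w_p$ be the sum of the squared norms of the coefficients with $|I|=p$. Parseval's identity gives
\[ V=\sum_pw_p,\qquad\tau V'=\tau\sum_i\E_\theta\|\partial_iG\|^2=\sum_ppw_p,\qquad\tau^2M=\sum_pp(p-1)w_p. \]
Every integer $p$ satisfies
\[ p(p-1)-2rp+r(r+1)=(p-r)(p-r-1)\ge0. \]
Using also $\theta V'\le sV$, we get
\[ \theta^2M\ge\tau^2M\ge2r(1-\theta)\theta V'-r(r+1)V\ge2r\theta V'-\bigl(r(r+1)+2rs\theta\bigr)V. \]
Together with \eqref{eq:upperM}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local-global}]
The function $V$ is positive on $(0,1]$. Let $N=\theta V'/V$, which lies in $[0,s]$. Lemma~\ref{lem:second} and the convexity of the polynomial $q$ in \eqref{eq:q} give
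\[ \theta N'=N-N^2+\frac{\theta^2V''}V\le-q(N)+2rs\theta\le-q'(\gamma)(N-\gamma)+2rs\theta. \]
Here $q'(\gamma)=\gamma+r(r+1)/\gamma\ge2r$. Integrating against $d\theta/\theta$ from $\theta_0$ to $1$ yields
\[ \log\frac{V(1)}{V(\theta_0)}-\gamma\log\frac1{\theta_0}=\int_{\theta_0}^1(N-\gamma)\frac{d\theta}\theta\le\frac{s+2rs}{q'(\gamma)}\le\frac{3s}2. \]
Take $\theta_0=d/k$. By Lemma~\ref{lem:first} and the monotonicity of $E_m$,
\[ V(\theta_0)\le E_d\,\E_{\theta_0}\bigl[1+C_s(|U|/d)^s\bigr]=O_s(E_d), \]
because $\E_{\theta_0}e^{|U|/d}\le\exp(d(e^{1/d}-1))\le e^{e-1}$. Hence $\Var f=O_s((k/d)^\gamma E_d)$.
\end{proof}

\section{Wide Sectors Imply Bounded Influences}\label{sec:wide}

We first treat binary variables. For $y\in\{0,1\}^m$, let $y^{\oplus j}$ denote $y$ with coordinate $j$ flipped. For any configuration $x$, let $x^{j\to b}$ denote $x$ with coordinate $j$ set to $b$.

\begin{proposition}\label{prop:binary}
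Let $1<\beta<2$, and let $P(z)=\sum_{y\in\{0,1\}^m}c(y)z^y$ be $\Gamma_\beta$-stable with all $c(y)>0$. Put $L_i(y)=\log\bigl(c(y^{i\to1})/c(y^{i\to0})\bigr)$. There is $C=C(\beta)$ such that, for all $i,y,y'$,
\[ |L_i(y)-L_i(y')|\le C\qquad\text{and}\qquad\sum_{j\ne i}|L_i(y^{\oplus j})-L_i(y)|\le C. \]
\end{proposition}

\begin{proof}
Write $P=A_i+z_iB_i$ and $R_i=B_i/A_i$. We let variables range over the Riemann sphere, where evaluating at $z_j=\infty$ means extracting the coefficient of $z_j$. The values of $R_i$ on $\{0,\infty\}^{m-1}$ are the numbers $e^{L_i(y)}$. The hypotheses are preserved by the \emph{inversion} $z_j\mapsto1/z_j$ (followed by multiplication by $z_j$), which flips coordinate $j$.

Let $\Delta=\max_{i,y,y'}|L_i(y)-L_i(y')|$. Rescaling $z_i$ by a positive number adds a constant to $L_i$ and leaves the other $L_j$ unchanged. So we may assume $|L_i|\le\Delta/2$ for all $i$. On $[0,\infty]^{m-1}$ the function $R_i$ is a weighted average of the $e^{L_i(y)}$, so $|\log R_i|\le\Delta/2$ there.

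\emph{Step 1: bounds on a closed sector.} Let $\psi=(2-\beta)\pi/2<\pi/2$. At a point of $(\Gamma_\beta\cup\{0,\infty\})^{m-1}$, both $A_i$ and $B_i$ are nonzero by Hurwitz's theorem. The root $z_i=-1/R_i$ lies outside $\Gamma_\beta$, so $|\arg R_i|\le\psi$.

Let $\beta'=(1+\beta)/2$, and let $\Sigma$ be the closure of $\Gamma_{\beta'}$ in the sphere. Given $z\in\Sigma^{m-1}$, consider the curve $z_l(t)=|z_l|e^{t\arg z_l}$ for $|\Im t|<\beta/\beta'$, keeping coordinates equal to $0$ or $\infty$ fixed. Apply Lemma~\ref{lem:schwarz}(1) to $\log R_i$ along this curve, at $t=0$ and $t=\ii$. It shows that $R_i$ maps $\Sigma^{m-1}$ into
\[ \mathcal W=\{w:\ 1/M\le|w|\le M,\ |\arg w|\le\psi\},\qquad M=e^{\Delta/2+C_1}, \]
where $C_1\ge0$ depends only on $\beta$.

\emph{Step 2: extension to discs around $0$ and $\infty$.} The complement of $\Sigma$ is an open cone of half-angle $\varphi=\pi-\beta'\pi/2<\pi/2$. Put
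\[ \rho=\frac1M\cdot\frac{1-\sin\varphi}{1+\sin\varphi},\qquad\Omega=\Sigma\cup\{|z|<\rho\}\cup\{|z|>1/\rho\}. \]
We claim that for every $i$, at every point of $\Omega^{m-1}$, we have $A_i,B_i\ne0$ and $R_i\in\mathcal W$.

We use induction on the number of coordinates outside $\Sigma$, for all $i$ simultaneously. Step 1 is the base case. Consider a point with $z_j\notin\Sigma$. Since $\Sigma$, $\Omega$ and $\mathcal W$ are invariant under inversion, we may assume $|z_j|<\rho$. Fix the coordinates other than $i$ and $j$, and write
\begin{equation}\label{eq:bivariate}
P=a_{00}+a_{10}z_i+a_{01}\zeta+a_{11}z_i\zeta,\qquad R_i(\zeta)=\frac{a_{10}+a_{11}\zeta}{a_{00}+a_{01}\zeta},
\end{equation}
with $\zeta$ in place of $z_j$. Apply the induction hypothesis to the index $j$, at $z_i=0$ and at $z_i=\infty$. It shows that all four coefficients are nonzero and that $a_{01}/a_{00},\,a_{11}/a_{10}\in\mathcal W$. So the roots of the numerator and denominator in \eqref{eq:bivariate} have modulus at least $1/M>\rho$. This gives $A_i,B_i\neq0$ at our point. The induction hypothesis for the index $i$ gives $R_i(\zeta)\in\mathcal W$ for all $\zeta\in\Sigma$.

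If $R_i(\zeta)$ is constant, we are done. Otherwise it is a M\"obius map. The complement of $\mathcal W$ in the sphere is the union of four open circular regions: $\{|w|<1/M\}$, $\{|w|>M\}$ and two half-planes. Each has $0$ or $\infty$ in its closure. The preimage of such a region is an open circular region disjoint from $\Sigma$. It lies in a cone of half-angle $\varphi<\pi/2$, so it is a disc, with some center $\zeta_0$ and radius at most $|\zeta_0|\sin\varphi$. Its closure contains the zero or the pole of $R_i$, so $|\zeta_0|(1+\sin\varphi)\ge1/M$. Every point of the disc therefore has modulus at least $|\zeta_0|(1-\sin\varphi)\ge\rho$. Hence $R_i(\zeta)\in\mathcal W$ for $|\zeta|<\rho$, which proves the claim.

\emph{Step 3: $\Delta$ is bounded.} Fix $i$ and $y$. After inverting some of the variables $z_j$ with $j\neq i$, we may assume that $y$ corresponds to the origin. Let $F(t)=\log R_i(t,\dots,t)$, so that $F(0)=L_i(y)$. Inversions fix the all-ones point, so $F(1)$ does not depend on $y$.

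By Step 2 and Lemma~\ref{lem:schwarz}(2), $|F(\rho/2)-F(0)|=O(1)$. Next apply Lemma~\ref{lem:schwarz}(3) to $F(e^t)$ on the strip $|\Im t|<\beta\pi/2$. It gives
\[ |F(1)-F(\rho/2)|\le\eta\log(2/\rho),\qquad\eta=\frac{2-\beta}\beta<1. \]
Since $\log(2/\rho)=\Delta/2+O_\beta(1)$, every $L_i(y)$ is within $\eta\Delta/2+O_\beta(1)$ of $F(1)$. Thus $\Delta\le\eta\Delta+O_\beta(1)$. As $\Delta$ is finite, $\Delta=O_\beta(1)$, and so $\rho=\Omega_\beta(1)$.

\emph{Step 4: the sum of influences.} Again assume that $y$ corresponds to the origin. Apply Lemma~\ref{lem:schwarz}(2) to $\log R_i(\pm t,\dots,\pm t)$, choosing the signs to match those of the real partial derivatives at the origin. This gives
\[ \sum_{j\ne i}\Bigl|\frac{\partial\log R_i}{\partial z_j}(0)\Bigr|\le\frac2\rho. \]
In the notation of \eqref{eq:bivariate}, the $j$-th derivative is $a_{11}/a_{10}-a_{01}/a_{00}$, while
\[ L_i(y^{\oplus j})-L_i(y)=\log(a_{11}/a_{10})-\log(a_{01}/a_{00}). \]
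Both ratios are at least $e^{-\Delta/2}$. So the sum in the statement is at most $2e^{\Delta/2}/\rho=O_\beta(1)$.
\end{proof}

We now pass to arbitrary spin systems. Discard all spins of probability zero.

\begin{lemma}\label{lem:influence}
Let $\alpha>1/2$ and let $\mu$ be a $\Gamma_\alpha$-stable spin system. Then the support of $\mu$ is $\prod_iQ_i$. Moreover, there is $K=K(\alpha)\ge1$ with the following property. For every site $i$, spin $a\in Q_i$ and set $\Lambda\subseteq[k]-i$, the function $p(x)=\mu_i(a\mid x_\Lambda)$ satisfies
\begin{equation}\label{eq:influence}
p(x)\le Kp(x'),\qquad\sum_{j\in\Lambda}\max_{b\in Q_j}\bigl|\log p(x^{j\to b})-\log p(x)\bigr|\le K
\end{equation}
for all configurations $x,x'$.
\end{lemma}

\begin{proof}
By shrinking the sector we may assume $\beta=2\alpha\in(1,2)$. For each site $l$, choose disjoint and possibly empty sets $B_l^0,B_l^1\subseteq Q_l$, and put
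\[ P(z)=\sum_{y\in\{0,1\}^k}\Pr_{X\sim\mu}\bigl[X_l\in B_l^{y_l}\text{ for all }l\bigr]\,z^y. \]
In $g_\mu$, substitute $z_l^{-1/2}$ for the variables of $B_l^0$, substitute $z_l^{1/2}$ for those of $B_l^1$, and set the rest to $0$. The result is $P(z)\prod_lz_l^{-1/2}$. So $P$ is $\Gamma_\beta$-stable or identically zero.

To identify the support, let $\mu(x)>0$ and $a\in Q_i\setminus\{x_i\}$. Take $B_l^1=\{x_l\}$ for all $l$, take $B_i^0=\{a\}$, and take $B_l^0=Q_l\setminus\{x_l\}$ for $l\ne i$. Setting $z_l=t$ for $l\ne i$ gives a stable polynomial $A(t)+z_iB(t)$ with $A\not\equiv0$ and $\deg B=k-1$. If $\mu(x^{i\to a})=0$, then $e=\deg B-\deg A\ge1$. As $t\to\infty$ along the ray of argument $\pi/(2e)$, the argument of $-A(t)/B(t)$ tends to $\pi/2$. Since $\beta>1$, this produces a zero in $\Gamma_\beta^2$, a contradiction. So the support is closed under single-site changes, and it is the whole product.

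For \eqref{eq:influence}, the case $|Q_i|=1$ is trivial. Otherwise take $B_i^1=\{a\}$ and $B_i^0=Q_i\setminus\{a\}$. For $j\in\Lambda$, take $B_j^0=\{x_j\}$ and $B_j^1=\{x'_j\}\setminus\{x_j\}$. At all other sites take $B_l^0=Q_l$ and $B_l^1=\emptyset$. Proposition~\ref{prop:binary} applies to $P$ as a polynomial in the variables that occur in it. Here $L_i=\log(p/(1-p))$, and $\log p$ is a $1$-Lipschitz function of $L_i$. This gives the first inequality. Choosing each $x'_j$ to be a maximizing spin $b$ gives the second.
\end{proof}

\section{Entropy Contraction for Glauber Dynamics}

The next lemma bounds the failure of superadditivity of relative entropy on two sites. The weights $u$ and $v$ are what make the final constant independent of the number of spins.

\begin{lemma}\label{lem:two-site}
Let $\pi$ be a positive distribution on a product of two finite sets, with marginals $\pi_1,\pi_2$. Suppose that $\kappa(a,b)=\pi(a,b)/(\pi_1(a)\pi_2(b))$ lies in $[1/K,K]$. Let $u(a)=\max_b|\kappa(a,b)-1|$ and $v(b)=\max_a|\kappa(a,b)-1|$. For a distribution $\nu$ on the same product, put
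\[ Y_1=\sum_b\nu_2(b)\sum_au(a)\Bigl(\sqrt{\nu(a\mid b)}-\sqrt{\pi(a\mid b)}\Bigr)^2, \]
and define $Y_2$ symmetrically using $v$. Then
\[ \D(\nu_1\|\pi_1)+\D(\nu_2\|\pi_2)-\D(\nu\|\pi)\le2(1+K^2)^2(Y_1+Y_2). \]
\end{lemma}

\begin{proof}
Let $\xi=\nu_1-\pi_1$ and $\zeta=\nu_2-\pi_2$. Write $\|\xi\|_u=\sum_a\sqrt{u(a)}\,|\xi(a)|$, and define $\|\zeta\|_v$ in the same way.

Let $Z=\sum_{a,b}\nu_1(a)\nu_2(b)\kappa(a,b)$. The relative entropy of $\nu$ with respect to $\nu_1\nu_2\kappa/Z$ is nonnegative, so the left side of the lemma is at most $\log Z$. The function $\kappa-1$ has mean zero in each variable under the corresponding marginal of $\pi$, and $|\kappa-1|\le\sqrt{uv}$. Hence
\begin{equation}\label{eq:Z}
\log Z\le Z-1=\sum_{a,b}\xi(a)\zeta(b)(\kappa(a,b)-1)\le\|\xi\|_u\|\zeta\|_v.
\end{equation}

Define $(Tw)(a)=\sum_b\pi(a\mid b)w(b)$, and define $T'$ symmetrically. Then $\xi=\xi_0+T\zeta$ and $\zeta=\zeta_0+T'\xi$, where
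\[ \xi_0(a)=\sum_b\nu_2(b)\bigl(\nu(a\mid b)-\pi(a\mid b)\bigr) \]
and $\zeta_0$ is defined symmetrically. All these vectors have sum zero. For $w$ with sum zero,
\[ \|Tw\|_1\le\sqrt K\,\|w\|_v\qquad\text{and}\qquad\|Tw\|_1\le(1-1/K)\|w\|_1. \]
The first bound holds because $(Tw)(a)=\pi_1(a)\sum_b(\kappa(a,b)-1)w(b)$ and $v\le K$. The second holds because $\pi(a\mid b)\ge\pi_1(a)/K$. The symmetric bounds hold for $T'$.

Let $e=\|\xi_0\|_u+\|\zeta_0\|_v$ and $t=\|T\zeta\|_1+\|T'\xi\|_1$. From $T\zeta=T\zeta_0+T(T'\xi)$ and its counterpart, $t\le\sqrt Ke+(1-1/K)t$. So $t\le K^{3/2}e$, and
\[ \|\xi\|_u+\|\zeta\|_v\le e+\sqrt K\,t\le(1+K^2)e. \]
Thus \eqref{eq:Z} is at most $\frac12(1+K^2)^2(\|\xi_0\|_u^2+\|\zeta_0\|_v^2)$. Finally, for probability vectors $p,p'$, Cauchy--Schwarz gives
\[ \|p-p'\|_u^2\le4\sum_au(a)\bigl(\sqrt{p(a)}-\sqrt{p'(a)}\bigr)^2. \]
By convexity, $\|\xi_0\|_u^2\le4Y_1$ and likewise $\|\zeta_0\|_v^2\le4Y_2$.
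\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spin}]
For $U\subseteq[k]$, let $\nu_{U^c}$ and $\mu_{U^c}$ be the marginals on the sites outside $U$. Put
\[ H(U)=\D(\nu\|\mu)-\D(\nu_{U^c}\|\mu_{U^c}),\qquad h(\theta)=\E_\theta H(U). \]
Then $h(0)=0$ and $h(1)=\D(\nu\|\mu)$. By the chain rule, with $\Lambda=[k]\setminus(U\cup\{i\})$,
\begin{equation}\label{eq:dH}
\partial_iH(U)=\E_{x\sim\nu}\,\D\bigl(\nu_i(\cdot\mid x_\Lambda)\,\|\,\mu_i(\cdot\mid x_\Lambda)\bigr).
\end{equation}
In particular, $h'(0)=\sum_iH(\{i\})$ is the sum on the right of \eqref{eq:AT}.

\emph{Large $\theta$.} Theorems~\ref{thm:anari} and~\ref{thm:EI}, applied to $\mu$ conditioned on $x_{U^c}$, give $\sum_{i\in U}\partial_iH(U)\le sH(U)$. So $\theta h'\le sh\le2h$, and $h(1)\le4h(1/2)$.

\emph{Small $\theta$.} Fix distinct $i,j$, and condition both $\nu$ and $\mu$ on the spins outside $U\cup\{i,j\}$. By the chain rule, $\partial_i\partial_jH(U)$ is the $\nu$-average of the left side of Lemma~\ref{lem:two-site} for the two conditional laws of $(x_i,x_j)$. The hypothesis of that lemma holds by the first inequality in \eqref{eq:influence}. Let $Y_{ij}(U)$ be the $\nu$-average of the resulting quantity $Y_1$. It does not depend on whether $i$ or $j$ belongs to $U$, and
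\[ \partial_i\partial_jH\le2(1+K^2)^2(Y_{ij}+Y_{ji}). \]

Now fix $i$ and $U$, and let $\Lambda=[k]\setminus(U\cup\{i\})$. For $j\in\Lambda$,
\[ Y_{ij}(U)=\E_{x\sim\nu}\sum_au_j(a,x)\Bigl(\sqrt{\nu_i(a\mid x_\Lambda)}-\sqrt{\mu_i(a\mid x_\Lambda)}\Bigr)^2, \]
where $u_j(a,x)$ is the weight $u(a)$ for the pair $(i,j)$ given $x_{\Lambda-j}$. With $p$ as in Lemma~\ref{lem:influence}, $\kappa(a,b)$ is $p(x^{j\to b})$ divided by a weighted average of the values $p(x^{j\to b'})$. Also $|\kappa-1|\le K|\log\kappa|$. Hence
\[ u_j(a,x)\le2K\max_b\bigl|\log p(x^{j\to b})-\log p(x)\bigr|, \]
and \eqref{eq:influence} gives $\sum_{j\in\Lambda}u_j(a,x)\le2K^2$. Since $\sum_a(\sqrt{p(a)}-\sqrt{p'(a)})^2\le\D(p\|p')$ for probability vectors, \eqref{eq:dH} yields
\[ \sum_{j\notin U\cup\{i\}}Y_{ij}(U)\le2K^2\,\partial_iH(U). \]
We have $\E_\theta[1_{j\notin U}Y_{ij}]=(1-\theta)\E_\theta Y_{ij}$. Therefore
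\[ h''\le4(1+K^2)^2\sum_{i\ne j}\E_\theta Y_{ij}\le\frac{K'}{1-\theta}\,h',\qquad K'=8K^2(1+K^2)^2. \]
So $h'(\theta)\le2^{K'}h'(0)$ on $[0,1/2]$, and $h(1)\le4h(1/2)\le2^{K'+1}h'(0)$. This is \eqref{eq:AT}, with $C=2^{K'+1}$.

\emph{Relaxation and mixing.} Substituting $\nu=(1+\epsilon f)\mu$ with $\E_\mu f=0$ in \eqref{eq:AT} and letting $\epsilon\to0$ gives relaxation time at most $Ck$. Updating site $i$ lowers $\D(\nu\|\mu)$ by exactly $H(\{i\})$. By convexity, one Glauber step multiplies the relative entropy by at most $1-1/(Ck)$.

Run the chain from any point for $\lceil k\log(2k/\epsilon)\rceil$ steps. With probability at least $1-\epsilon/2$, every site is updated. Condition on a sequence of chosen sites for which this happens. By \eqref{eq:influence}, every conditional law of site $i$ is within a factor $K$ of its marginal $\mu_i$. Considering the last update at each site, the chain is at $y$ with probability at most $K^k\prod_i\mu_i(y_i)$. On the other hand, $\mu(y)\ge K^{-k}\prod_i\mu_i(y_i)$. The relative entropy is therefore at most $2k\log K$. By Pinsker's inequality, another $O_\alpha(k\log(k/\epsilon))$ steps bring the total variation distance below $\epsilon/2$.
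\end{proof}

\section{Fractional Log-Concavity Is Not Enough}

We prove Theorem~\ref{thm:lower} by weighting the hypercube with a classical Riesz product \cite{Zyg59}. For $0<\delta\le1/2$ and an integer $J\ge1$, let
\[ \varrho(N)=\prod_{j=1}^J\bigl(1+\delta\cos(\omega_jN)\bigr),\qquad\omega_j=2\pi\cdot4^{-j}. \]
This weight oscillates slightly at every scale. Only a few scales affect correlations under any one external field, but all of them slow the walk. In the next lemma, $C$ and $c$ denote positive absolute constants.

\begin{lemma}\label{lem:riesz}
Let $Y$ be a sum of independent Bernoulli variables, let $\sigma^2=1+\Var Y$, and let $b_t=\E\varrho(Y+t)$. There is $Z>0$ such that
\[ |b_0-Z|\le C\delta Z,\qquad|b_1-b_0|\le C\delta Z/\sigma,\qquad|b_2-2b_1+b_0|\le C\delta Z/\sigma^2. \]
\end{lemma}

\begin{proof}
Let $N_0=\E Y$. Call $j$ \emph{low} if $\omega_j\le1/\sigma$, and \emph{high} otherwise. Write the product of the low factors as $ZF(N-N_0)$, where $F(0)=1$. Each normalized factor has $p$-th derivative at most $2\delta\omega_j^p$ in absolute value, for $p\geq1$. The low frequencies sum to at most $4/(3\sigma)$, so Leibniz's rule gives $|F^{(p)}(0)|\le2\delta(4/(3\sigma))^p$. Hence
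\[ F(t)=1+\int e^{wt}\,d\lambda(w), \]
where $\lambda$ is the measure on the circle $|w|=2/\sigma$ with density $\sum_{p\ge1}F^{(p)}(0)w^{-p}$ against normalized arc length. Its total variation is at most $4\delta$.

Expand the product of the high factors as $1+\sum_\xi c_\xi e^{\ii\xi N}$, and group the terms by the smallest index $j$ they use. In group $j$ we have $\frac23\omega_j\le|\xi|\le\frac43\omega_j\le\frac{2\pi}3$. At most $\log_4(\sigma\omega_j)$ high indices exceed $j$, so the group has $\sum|c_\xi|\le\delta\sigma\omega_j$.

Thus $\varrho(N)/Z-1$ is a superposition of exponentials $e^{(w+\ii\xi)(N-N_0)}$ with $|w|\le2/\sigma$. The total weight is at most $4\delta$ for $\xi=0$, and at most $3\delta\sigma\omega_j$ for group $j$. We claim that
\begin{equation}\label{eq:char}
\bigl|\E e^{(w+\ii\xi)(Y-N_0)}\bigr|\le Ce^{-c\sigma^2\xi^2}.
\end{equation}
To see this, write $w=x+\ii y$. Since $|x|\le2/\sigma\le2$, we have $\E e^{x(Y-N_0)}\le e^{Cx^2\Var Y}=O(1)$. Tilting by $e^{xY}$ keeps the Bernoulli variables independent and multiplies each variance by at least $e^{-2}$. So the tilted characteristic function at $\xi+y$ has modulus at most $\exp(-2e^{-2}\Var Y\sin^2\frac{\xi+y}2)$. Finally $\sin^2\frac{\xi+y}2\ge c\xi^2-\sigma^{-2}$, which gives \eqref{eq:char}.

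A finite difference in $N$ multiplies each exponential by $e^{w+\ii\xi}-1=O(|\xi|+1/\sigma)$. For $p=0,1,2$, the $p$-th difference of $t\mapsto b_t/Z-1$ at $0$ is therefore at most
\[ C\delta\sigma^{-p}\Bigl(1+\sum_{j\text{ high}}(\sigma\omega_j)^{p+1}e^{-c(\sigma\omega_j)^2}\Bigr)=O(\delta\sigma^{-p}). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $m=64^J$. Draw $x\in\{0,1\}^m$ with probability proportional to $\varrho(|x|)$, where $|x|=\sum_ix_i$. Let $\mu$ be the law of
\[ S=\{(i,x_i,l):i\in[m],\ l\in[r]\}. \]
This is a spin system on $k=rm$ binary sites.

\emph{Fractional log-concavity.} Under an external field, the law of $x$ is proportional to $\varrho(|x|)\pi(x)$ for a product measure $\pi$. Let $v_i=\Var_\pi x_i$. For $i\ne j$, apply Lemma~\ref{lem:riesz} to $Y=\sum_{l\ne i,j}x_l$ under $\pi$, noting that $\sigma^2\ge\sum_lv_l$. The law of $(x_i,x_j)$ is proportional to $\pi_i(x_i)\pi_j(x_j)b_{x_i+x_j}$, and
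\[ b_0b_2-b_1^2=b_0(b_2-2b_1+b_0)-(b_1-b_0)^2. \]
For small $\delta$ it follows that $\Var x_i\ge v_i/2$ and $|\Cov(x_i,x_j)|=O(\delta v_iv_j/\sum_lv_l)$. So $\sum_{j\ne i}|\Cov(x_i,x_j)|=O(\delta)\Var x_i$. For every $\phi$ we obtain
\[ \Var\sum_{e\in S}\phi(e)\le(1+O(\delta))\sum_i\Var\sum_l\phi(i,x_i,l)\le r(1+O(\delta))\,\E\sum_{e\in S}\phi(e)^2. \]
Since $s>r$, we can fix $\delta=\delta(s)>0$ so that $\mu$ is $(1/s)$-fractionally log-concave for every $J$.

\emph{A slow function.} The weight $\varrho$ has period $L=4^J$. Its mean over a period is $1$, because the nonconstant terms of its expansion have frequencies with $0<|\xi|\le2\pi/3$. Let $A$ be the mean of $1/\varrho$ over a period. Jensen's inequality and the bound $\log(1+t)\le t-t^2/4$ for $|t|\le1/2$ give
\[ A\ge e^{\delta^2J/8}=m^{c},\qquad c=\frac{\delta^2}{8\log64}. \]
Let $f=\Phi(|x|)$, where $\Phi(N+1)-\Phi(N)=1/\varrho(N)$.

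Since $m=L^3$, we have $L\cos(\pi/L)^{m-1}\to0$ as $J\to\infty$. By Fourier inversion, a binomial variable with $m$ or $m-1$ fair trials takes each residue modulo $L$ with probability $(1+o(1))/L$. In particular, the probability of $x$ is $(1+o(1))2^{-m}\varrho(|x|)$. Writing $x_{-i}$ for the coordinates other than $i$, we get
\[ \E\Var(f\mid x_{-i})\le\sum_{x_{-i}}\frac{\Pr[x_i=0,\ x_{-i}]}{\varrho(|x_{-i}|)^2}=O(A). \]
Now consider the two events $\pm(|x|-m/2)\in[\sqrt m,2\sqrt m]$. On each window the binomial weights are $\Theta(m^{-1/2})$, and $\sqrt m$ is a multiple of $L$. So each event has probability $\Omega(1)$. The values of $f$ on the two events differ by at least $2A\sqrt m$, and hence $\Var f=\Omega(A^2m)$.

The $k\leftrightarrow k-r$ walk can move only when it deletes all $r$ copies of one coordinate. In the notation of Section~\ref{sec:second}, this gives $E_r=O(Am/\binom kr)$. By Lemma~\ref{lem:first}, $E_d=O_{s,d}(E_r)$ for every fixed $d$. The relaxation time is thus at least
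\[ \frac{\Var f}{E_d}=\Omega_{s,d}(Ak^r)=\Omega_{s,d}(k^{r+c}). \qedhere \]
\end{proof}

\end{document}
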